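\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\DH}{\Delta^H_N}

\begin{document}
\title[Sharp stability for the Liouville equation in cones]{Sharp stability with bubbling for the anisotropic Finsler $N$-Laplacian Liouville equation in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai, Gui and Luo showed that the finite mass solutions of
\[-\DH u=e^u\]
in a convex cone, with the Neumann condition, are explicit bubbles. We prove a sharp quantitative form of their theorem. In every convex cone, the $L^1$ distance from $e^u$ to the density of a bubble is bounded linearly by the total variation of $\DH u+e^u$, provided that the mass stays below an explicit threshold. The rate and the threshold are both optimal. In polyhedral cones, which include $\R^N$, half spaces and orthants, we remove the threshold: under an arbitrary bound on the mass, the linear estimate holds for the distance to a sum of well separated bubbles, in every dimension $N\ge2$.
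\end{abstract}
\maketitle

{\small{\bf Keywords:} Quantitative stability; bubbling; convex cones; Finsler $N$-Laplacian; Liouville equation; quantitative isoperimetric inequality.}

\section{Introduction}

\subsection{Background and setting of the problem}
Let $N\ge2$ and let $\C\subseteq\R^N$ be an open convex cone with vertex at the origin. Let $H\in C^2(\R^N\setminus\{0\})$ be positive, convex and positively homogeneous of degree $1$, and assume that $\{H<1\}$ is uniformly convex. We do not assume that $H$ is even. Put $a(\xi)=H^{N-1}(\xi)\nabla H(\xi)$ and $\DH u=\operatorname{div}a(\nabla u)$. We study the problem
\begin{equation}\label{eq}
-\DH u=e^u\ \text{ in }\C,\qquad a(\nabla u)\cdot\nu=0\ \text{ on }\partial\C,\qquad\int_\C e^u\,dx<\infty.
\end{equation}
Write $N'=\frac N{N-1}$, $\beta=NN'$ and $\rho(x)=\sup_{H(\xi)=1}\langle-x,\xi\rangle$. The \emph{bubbles} are
\[
U(x)=\log\frac{N\beta^{N-1}}{(1+\rho(x)^{N'})^N},\qquad U_{\lambda,z}(x)=U(\lambda(x-z))+N\log\lambda .
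\]
For an open convex cone $\K$ we set
\[
L(\K)=\overline\K\cap(-\overline\K),\qquad\kappa(\K)=N|\K\cap\{\rho<1\}|,\qquad m(\K)=\int_\K e^U=\beta^{N-1}\kappa(\K).
\]
Thus $L(\K)$ is the largest linear subspace contained in $\overline\K$.

The solutions of \eqref{eq} in the whole space were found by Chen and Li \cite{CL} for the planar Laplacian, by Esposito \cite{E} for the $N$-Laplacian, and by Ciraolo and Li \cite{CL2} for general $H$. The result for cones is the following.

\begin{thmA}[Dai, Gui and Luo \cite{DGL}]
Every weak solution $u\in W^{1,N}_{loc}(\overline\C)$ of \eqref{eq} equals $U_{\lambda,z}$ for some $\lambda>0$ and $z\in L(\C)$.
\end{thmA}

We ask how close $u$ must be to the bubbles when it solves \eqref{eq} only approximately. For $u\in W^{1,N}_{loc}(\overline\C)$ with $e^u\in L^1(\C)$, define the \emph{residual}
\[
\e(u)=\sup\Big\{\int_\C\big(a(\nabla u)\cdot\nabla\zeta-e^u\zeta\big)\,dx:\ \zeta\in C_c^\infty(\R^N),\ |\zeta|\le1\Big\}.
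\]
This is the total variation of $\DH u+e^u$, including the error in the boundary condition, and it is scale invariant. If $-\DH u=Ke^u$ with the Neumann condition, then $\e(u)=\|(K-1)e^u\|_{L^1}$.

The analogous question for the critical Sobolev equation has been much studied. For the Laplacian, a linear estimate near one bubble is due to Ciraolo, Figalli and Maggi \cite{CFM}. With several bubbles, Figalli and Glaudo \cite{FG} proved that it holds in dimensions $3,4,5$ and fails in higher dimensions, where Deng, Sun and Wei \cite{DSW} found the optimal rates. For the $p$-Laplacian with $p<N$, estimates near one bubble appear in \cite{CG,LZ}, and in \cite{ACG} for anisotropic norms.

For Liouville equations, blow-up analysis goes back to \cite{BM,LS}. Quantization and profile estimates for solutions of the quasilinear equation were obtained by Esposito and Lucia \cite{EL1,EL2}, and quantization in the Finsler case by Huang, Li, Ye and Zhou \cite{HLYZ}. In dimension two, compactness and quantization for approximate solutions are studied in \cite{LT,MMM}. The stability of the Euclidean Onofri inequality, whose extremals are the isotropic bubbles, is treated in \cite{On}. We know of no earlier estimate in terms of $\e(u)$ for $N\ge3$, even when $\C=\R^N$ and $H(\xi)=|\xi|$.

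\subsection{Main results}
The tangent cone of $\C$ at $\xi\in\overline\C$ is $T_\xi\C=\C+\R\xi$. Let $m_1$ be the infimum of $m(T_\xi\C)$ over $\xi\in\overline\C\setminus L(\C)$, with $m_1=\infty$ if $\C=\R^N$. Set
\[
m_*=m_1\ \text{ if }L(\C)=\{0\},\qquad m_*=\min\{m_1,2m(\C)\}\ \text{ otherwise.}
\]
We have $m_*>m(\C)$. Indeed, it suffices to consider unit vectors $\xi\in\overline\C$ orthogonal to $L(\C)$. For these, $T_\xi\C\supset\C-\xi$, and $|(\C-\xi)\cap\{\rho<1\}|$ is continuous in $\xi$ and larger than $|\C\cap\{\rho<1\}|$.

\begin{thm}\label{T1}
Let $\C$ be any open convex cone and let $m(\C)\le\Lambda<m_*$. There is $C=C(N,H,\C,\Lambda)$ such that, for every $u\in W^{1,N}_{loc}(\overline\C)$ with $\int_\C e^u\le\Lambda$,
\[
\big\|e^u-e^{U_{\lambda,z}}\big\|_{L^1(\C)}\le C\,\e(u)\qquad\text{for some }\lambda>0,\ z\in L(\C).
\]
\end{thm}

The cone is \emph{polyhedral} if $\C=\{\ell_l>0\text{ for all }l\}$ for a finite, possibly empty, family of unit linear forms $\ell_l$. We take the family irredundant. Given $z_1,\dots,z_J\in\overline\C$, let
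\begin{equation}\label{di}
d_i=\min\big(\{|z_i-z_j|:j\ne i\}\cup\{\ell_l(z_i):\ell_l(z_i)>0\}\big)\in[0,\infty].
\end{equation}

\begin{thm}\label{T2}
Let $\C$ be polyhedral, let $\Lambda\ge m(\C)$ be arbitrary, and let $s>1$. There is $C=C(N,H,\C,\Lambda,s)$ with the following property. For every $u\in W^{1,N}_{loc}(\overline\C)$ with $\int_\C e^u\le\Lambda$, there are $1\le J\le\Lambda/m(\C)$, scales $\lambda_i>0$ and points $z_i\in\overline\C$ such that
\[
\Big\|e^u-\sum_{i=1}^Je^{U_{\lambda_i,z_i}}\Big\|_{L^1(\C)}+\sum_{i=1}^J(\lambda_id_i)^{-s}\le C\,\e(u).
\]
\end{thm}

\begin{thm}\label{T3}
Let $\C$ be any open convex cone.

{\rm(i)} In Theorems \ref{T1} and \ref{T2}, $\e(u)$ cannot be replaced by a function that is $o(\e(u))$ as $\e(u)\to0$.

{\rm(ii)} For any distinct $p_1,\dots,p_J\in\overline\C$ there are $u_n\in W^{1,N}_{loc}(\overline\C)$ with $\e(u_n)\to0$ and $\int_\C e^{u_n}\to\sum_im(T_{p_i}\C)$. In particular, Theorem \ref{T1} fails for every $\Lambda>m_*$.
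\end{thm}

\begin{rem}
If $\e(u)=0$, Theorem \ref{T2} forces $d_i=\infty$, that is, $J=1$ and $z_1\in L(\C)$. So Theorem A is the case of zero residual. We use Theorem A to identify blow-up limits and do not reprove it. In contrast with \cite{FG,DSW}, the rate stays linear in all dimensions when bubbling occurs.
\end{rem}

\begin{rem}
Theorem \ref{T2} covers $\R^N$, the cones $\{x_1,\dots,x_j>0\}$ and all planar convex cones. We do not treat non-polyhedral cones with $\Lambda\ge m_*$, and we do not know whether $s=1$ is allowed in the separation term.
\end{rem}

The proof has three steps. We first decompose a sequence with vanishing residual into bubbles. Next, on the ball of radius $d_i/2$ around $z_i$, we bound the error by $\e(u)+(\lambda_id_i)^{-s}$ for some $s>1$. The exponent can exceed $1$ because the linearized equation has no regular solution of exactly linear growth. Finally, suppose that the residual were smaller than this interaction term. Then a suitable blow-up would be a Green function with no force on any of its poles, and the Pohozaev identity forbids this.

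Several techniques are borrowed. The truncation estimates follow \cite{BG,BMu}, and the extraction of bubbles follows the scheme of \cite{BM,LS}. Weighted estimates by contradiction are familiar from gluing theory, see \cite{MP}. The use of \cite{FMP} inside a cone comes from Figalli and Indrei \cite{FI}. Non-degeneracy of the isotropic bubble in $\R^N$ is due to Takahashi \cite{T}.

Section 2 contains preliminaries, Section 3 the decomposition, Section 4 the non-degeneracy, and Section 5 the estimate near one bubble. Theorems \ref{T1} and \ref{T2} are proved in Section 6, and Theorem \ref{T3} in the Appendix. In arguments about a sequence, constants may depend on the sequence but never on its index.

\section{Preliminaries}
The matrix $Da(\xi)$ is comparable to $|\xi|^{N-2}\mathrm{Id}$ (see \cite[Section 2]{DGL}, also for \eqref{polar} below). Hence
\begin{equation}\label{mon}
\langle a(\xi)-a(\eta),\xi-\eta\rangle\asymp|a(\xi)-a(\eta)|\,|\xi-\eta|\asymp(|\xi|+|\eta|)^{N-2}|\xi-\eta|^2 .
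\end{equation}
Moreover,
\begin{equation}\label{polar}
H(-\nabla\rho)=1,\qquad\nabla H(-\nabla\rho)=-x/\rho .
\end{equation}

In this section $\Omega$ is an open convex set with $\Omega+\C\subset\Omega$. This class contains $\C$ and all its blow-ups. For $y\in\overline\Omega$ we write $D_r(y)=\Omega\cap B_r(y)$ and $A_r(y)=D_{2r}(y)\setminus\overline{D_r(y)}$, omitting $y$ when $y=0$. The convex set $D_r(y)$ contains a ball of radius $cr$, so the Sobolev--Poincar\'e inequalities hold on it uniformly.

Equations are understood weakly, with test functions that need not vanish on $\partial\Omega$. For a functional $f$, we write $\|f\|$ for its supremum over test functions with $|\zeta|\le1$. By approximation, we may test with bounded $W^{1,N}$ functions of bounded support.

We say that $v$ satisfies $(T_M)$ in $D$ if
\[
\int_{D\cap\{c<v<c+k\}}|\nabla v|^N\le Mk\qquad\text{for all }c\in\R,\ k>0 .
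\]

\begin{lem}\label{trunc}
Let $D$ be a bounded Lipschitz domain and let $v\in W^{1,1}(D)$ have median $v_D$.

{\rm(i)} If $(T_M)$ holds in $D$, then for $1\le q<N$,
\[
|\{|v-v_D|>k\}|\le2|D|\exp\big(-ckM^{-\frac1{N-1}}\big),\qquad\|\nabla v\|_{L^q}\le C_qM^{\frac1{N-1}}.
\]

{\rm(ii)} Let $v\in W^{1,2}(D)$, $w\ge0$ and $w^{-1}\in L^t(D)$ with $t>N$. If $\int_{\{c<v<c+k\}}w|\nabla v|^2\le k$ for all $c,k$, then $\|\nabla v\|_{L^q}\le C$ for some $q=q(N,t)>1$.
\end{lem}
\begin{proof}
We may assume $v_D=0$.

(i) Let $\theta(k)=|\{v>k\}|$. The Sobolev and H\"older inequalities for $\min\{(v-k)_+,h\}$ give $h\,\theta(k+h)^{1/N'}\le C(Mh)^{1/N}\theta(k)^{1/N'}$. So $\theta(k+h)\le\theta(k)/2$ for $h=CM^{1/(N-1)}$. The same holds for $-v$. The gradient bound follows from H\"older's inequality on the layers $\{jh<|v|<(j+1)h\}$.

(ii) Summing over dyadic layers gives $\int w|\nabla v|^2(1+|v|)^{-1-\alpha}\le C_\alpha$ for $\alpha>0$. Since $1/t+1/N'<1$, H\"older's inequality shows, for small $\alpha$ and $q-1$, that
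\[
\|\nabla v\|_{L^q}\le C(1+\|v\|_{L^{N'}})^{\frac{1+\alpha}2}\le C(1+\|\nabla v\|_{L^q})^{\frac{1+\alpha}2}.\qedhere
\]
\end{proof}

\begin{lem}\label{energy}
Let $u\in W^{1,N}_{loc}(\overline\Omega)$ have finite mass and finite residual $\e$ in $\Omega$. Then
\[
\int_{\{c<u<c+k\}}H^N(\nabla u)\le k\Big(\e+\int_{\{u>c\}}e^u\Big).
\]
\end{lem}
\begin{proof}
Let $\eta$ be a cutoff of $B_R$ with $|\nabla\eta|\le C/R$, and let $\Phi(t)=1-e^{-(t-c)_+/(N-1)}$. For $t>c$ we have $\Phi'(t)^{1-N}=Ce^{t-c}$. Testing with $\eta^N\Phi(u)$ and using Young's inequality, we find that $I=\int_{\{u>c\}}\Phi'(u)|\nabla u|^N$ is finite. Therefore
\[
\int_{\{u>c\}}|\nabla u|^{N-1}|\nabla\eta|\le\frac CR\,I^{1/N'}\Big(\int e^{u-c}\Big)^{1/N}\longrightarrow0\quad\text{as }R\to\infty.
\]
Now test with $\eta\min\{(u-c)_+,k\}$.
\end{proof}

Suppose that $\int_\C e^u\le\Lambda$ and $\e(u)\le1$. Then $u$ satisfies $(T_M)$ in $\C$ with $M=C(\e(u)+\int e^u)$. Define
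\[
\Psi(y,r)=\frac1{|D_r(y)|}\int_{D_r(y)}u+N\log r .
\]
Lemma \ref{trunc}, scaling and Jensen's inequality give
\begin{equation}\label{basic}
\int_{D_r(y)}|\nabla u|^q\le C_qr^{N-q}\ \ (q<N),\qquad\Psi(y,r)\le C,\qquad|\Psi(y,r)-\Psi(y',r')|\le C_L,
\end{equation}
the last for $|y-y'|\le Lr$ and $r/L\le r'\le Lr$. They also give $\Psi(0,2r)-\Psi(0,r)\ge N\log2-CM^{1/(N-1)}$. Since $\Psi$ is bounded above, $M$ cannot be small. Thus $\e(u)+\int_\C e^u\ge\tau$ for some $\tau=\tau(N,H,\C)>0$.

\begin{lem}\label{BMlem}
After decreasing $\tau$, the following holds. If $\e(u)+\int_{D_{2r}(y)}e^u\le\tau$, then
\[
\|e^u\|_{L^N(D_r(y))}\le Cr^{1-N}e^{\Psi(y,r)}.
\]
\end{lem}
\begin{proof}
Take $r=1$ and let $u_D$ be a median of $u$ on $D=D_1(y)$. For $c\ge u_D+k_0$, test with a cutoff times $\min\{(u-c)_+,k\}$:
\[
\int_{D\cap\{c<u<c+k\}}H^N(\nabla u)\le k\Big(\tau+C\int_{D_2(y)\cap\{u>u_D+k_0\}}|\nabla u|^{N-1}\Big).
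\]
By Lemma \ref{trunc}(i), the right side is at most $2\tau k$ if $k_0=k_0(\Lambda)$ is large. So $\max\{u,u_D+k_0\}$ satisfies $(T_{C\tau})$ in $D$. For small $\tau$, Lemma \ref{trunc}(i) gives $\int_De^{N(u-u_D)}\le C$. Finally, $|u_D-\Psi(y,1)|\le C$.
\end{proof}

\begin{lem}\label{comp}
Let $\Omega_n=(\C-y_n)/r_n$ with $y_n\in\overline\C$. Let $v_n\in W^{1,N}_{loc}(\overline{\Omega_n})$ satisfy $(T_M)$ and have bounded means on $D_1$. Assume that $-\DH v_n=\mu_n+f_n$ in balls exhausting $\R^N$, where $\mu_n\ge0$ is bounded in $L^1$ and $\|f_n\|\to0$. Then, along a subsequence:
\begin{itemize}
\item $\Omega_n\to\Omega$ locally, and $\mu_n\rightharpoonup\mu$ as measures;
\item $v_n\to v$ and $\nabla v_n\to\nabla v$ in $L^q_{loc}(\R^N)$ for all $q<N$, after extension by zero;
\item $v$ satisfies $(T_M)$ and $-\DH v=\mu$ in $\Omega$.
\end{itemize}
Moreover, $v$ is of class $W^{1,N}$ near every point of $\overline\Omega$ around which $\mu_n$ is bounded in $L^2$ or tends to $0$ in $L^1$.
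\end{lem}
\begin{proof}
The convex sets converge along a subsequence. By Lemma \ref{trunc}, $v_n$ is locally bounded in $W^{1,q}$ for $q<N$ and in every $L^p$, $p<\infty$. So we may assume that $v_n\to v$ a.e.

Let $T_k$ be the truncation at height $k$ and $\eta$ an interior cutoff. Testing the difference of two equations with $\eta T_k(v_n-v_{n'})$ gives $\int_{\{|v_n-v_{n'}|<k\}}\eta|\nabla(v_n-v_{n'})|^N\le Ck$. Hence the gradients converge in measure, and the three assertions follow.

For the last statement, test with $\eta T_k(v_n)$, where $\eta$ is now any cutoff supported near the point:
\[
\int\eta H^N(\nabla T_kv_n)\le k\|f_n\|+\int\eta|T_kv_n|\mu_n+C\int|v_n||\nabla v_n|^{N-1}|\nabla\eta| .
\]
The upper limit of the right side is bounded independently of $k$. Apply Fatou's lemma.
\end{proof}

Suppose that $v$ satisfies $(T_M)$ in $\Omega$ and is a $W^{1,N}$ solution of $\DH v=0$ in $D_{4r}(y)\setminus D_{r/2}(y)$. The Caccioppoli inequality and Moser's iteration \cite{S} apply up to $\partial\Omega$. With Lemma \ref{trunc} they give
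\begin{equation}\label{osc}
\operatorname*{osc}_{A_r(y)}v+\int_{A_r(y)}|\nabla v|^N\le C .
\end{equation}

\begin{lem}\label{liou}
Let $\Omega=\K$ be a cone and $r_0\ge0$. Let $v$ satisfy $(T_M)$ and $-\DH v=\mu$, where $\mu$ is supported in $\overline{B_{r_0}}$ and has total mass $\kappa(\K)b^{N-1}$, $b\ge0$. Assume $v\in W^{1,N}_{loc}(\overline\K\setminus\overline{B_{r_0}})$. Then $\phi=v+b\log\rho$ satisfies $\|\nabla\phi\|_{L^N(A_R)}\to0$ as $R\to\infty$. If $r_0=0$, then $\phi$ is constant.
\end{lem}
\begin{proof}
Let $\chi_r=\chi(\cdot/r)$, where $\chi\in C_c^\infty(B_2)$ is radially nonincreasing and equals $1$ on $B_1$. Put $F=a(\nabla v)-a(-b\nabla\log\rho)$. By \eqref{polar}, $\int F\cdot\nabla\chi_r=0$ for $r>2r_0$. Test with $(\chi_R-\chi_r)\phi$. In each of the two error terms we may subtract from $\phi$ its mean on the relevant annulus. By \eqref{mon}, \eqref{osc} and Poincar\'e's inequality,
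\[
\int_{D_R\setminus D_{2r}}|\nabla\phi|^N\le C\big(\|\nabla\phi\|_{L^N(A_r)}+\|\nabla\phi\|_{L^N(A_R)}\big)\le C .
\]
This proves the first claim. If $r_0=0$, then $\nabla\phi\in L^N(\K)$, so the middle term tends to $0$ as $r\to0$ and $R\to\infty$.
\end{proof}

We shall use the following quantitative Wulff inequality. Since $P_K$ is unchanged when $K$ is translated, $K$ need not contain the origin.

\begin{thm}[{\cite[Theorem 1.1]{FMP}}]\label{FMPthm}
Let $K$ be a bounded open convex set with support function $h_K$, and let $P_K(E)=\int_{\partial^*E}h_K(\nu)$. For each set $E$ of finite perimeter with $|E|=r^N|K|>0$, there is $x\in\R^N$ such that
\[
P_K(E)\ge N|K|^{\frac1N}|E|^{\frac1{N'}}\Big(1+c(N)\frac{|E\triangle(x+rK)|^2}{|E|^2}\Big).
\]
\end{thm}

If $\Omega+\K\subset\Omega$ and $K=\K\cap\{\rho<1\}$, then $h_K(\nu)\le H(-\nu)$ for all $\nu$, and $h_K(\nu)=0$ for the outer normals of $\Omega$. Thus
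\begin{equation}\label{per}
P_K(E)\le\int_{\Omega\cap\partial^*E}H(-\nu)\qquad\text{for }E\subset\Omega .
\end{equation}
The next lemma is the level set argument of \cite{E,DGL}.

\begin{lem}\label{mass}
Let $\Omega+\K\subset\Omega$ for an open convex cone $\K$. Every finite mass solution $v\in W^{1,N}_{loc}(\overline\Omega)$ of $-\DH v=e^v$ in $\Omega$ has $\int_\Omega e^v\ge m(\K)$.
\end{lem}
\begin{proof}
Let $\theta(t)=|\{v>t\}|$ and $M(t)=\int_{\{v>t\}}e^v$. The coarea formula, \eqref{per}, Theorem \ref{FMPthm}, H\"older's inequality and Lemma \ref{energy} give
\[
N|K|^{\frac1N}\int_t^{t+h}\theta^{\frac1{N'}}\le\int_{\{t<v<t+h\}}H(\nabla v)\le(hM(t))^{\frac1N}\big(\theta(t)-\theta(t+h)\big)^{\frac1{N'}}.
\]
Since $M'=e^t\theta'$ a.e., we get $N\kappa(\K)^{\frac1{N-1}}e^t\theta\le-M^{\frac1{N-1}}M'$ a.e. Integrate over $\R$, using $\int e^t\theta\,dt=\int_\Omega e^v$.
\end{proof}

\section{Bubble decomposition and decay estimates}
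In Sections 3, 5 and 6, $\C$ and $\Lambda$ are as in Theorem \ref{T1} or Theorem \ref{T2}, and $(u_n)$ is a sequence with
\[
\int_\C e^{u_n}\le\Lambda,\qquad\e_n:=\e(u_n)\to0 .
\]
We pass to subsequences freely and often omit the index $n$. In the polyhedral case, put $\C_I=\{\ell_l>0\text{ for }l\in I\}$.

\begin{prop}\label{dec}
There are $1\le J\le\Lambda/m(\C)$, fixed cones $\K_i$, and sequences $z_i\in\overline\C$, $\lambda_i>0$ with the properties below. In the setting of Theorem \ref{T1}, $J=1$, $\K_1=\C$, $z_1\in L(\C)$, and we put $d_1=\infty$. In the setting of Theorem \ref{T2}, $\K_i=\C_{I_i}$ with $I_i=\{l:\ell_l(z_i)=0\}$, and $d_i$ is given by \eqref{di}.

{\rm(i)} $R_i:=\lambda_id_i\to\infty$. The functions $v_n^i(x)=u_n(z_i+x/\lambda_i)-N\log\lambda_i$ converge to $U$ in $W^{1,q}_{loc}(\overline{\K_i})$ for $q<N$, and $e^{v_n^i}$ is bounded in $L^N_{loc}(\overline{\K_i})$.

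{\rm(ii)} If $0<\sigma<N'<\sigma'$, then
\[
\Psi(z_i,r)\le C-\sigma\log(\lambda_ir)\ \text{ for }r\ge1/\lambda_i,\qquad\Psi(z_i,d_i)\ge-C-\sigma'\log R_i\ \text{ if }d_i<\infty .
\]

{\rm(iii)} Let $V_i$ be the set of points of $\C$ for which $z_i$ is a nearest center. Then
\[
\|e^{u_n}\|_{L^N(V_i\cap A_r(z_i))}\le Cr^{1-N}(\lambda_ir)^{-\sigma}\qquad\text{for }r\ge1/\lambda_i .
\]
\end{prop}
\begin{proof}
\emph{Step 1: selection of points.} For $x\in\overline\C$ define $h(x)>0$ by $\int_{D_{h(x)}(x)}e^{u_n}=\tau/2$. This function is $1$-Lipschitz, and $h(x)\ge|x|-C_n$. Let $y_1$ minimize $h$. Given $y_1,\dots,y_j$, let $d(x)=\min_i|x-y_i|$. If $\sup d/h$ is bounded along a subsequence, stop. Otherwise choose $y_{j+1}$ where $d/h\ge\frac12\sup d/h$.

Put $r_i=h(y_i)$. By construction, $h\ge r_i/4$ on $D_{Lr_i}(y_i)$ for each fixed $L$ and large $n$. It follows that $|y_i-y_j|/(r_i+r_j)\to\infty$ for $i\ne j$. Each $D_{r_i}(y_i)$ has mass $\tau/2$, so the process stops, say after $J$ steps. Then $h\ge cd$. Since also $h(x)\ge r_i-|x-y_i|$, we obtain
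\begin{equation}\label{hlow}
h(x)\ge c\min_i(|x-y_i|+r_i).
\end{equation}

By \eqref{basic} and Lemma \ref{BMlem}, the rescaled densities $r_i^Ne^{u_n(y_i+r_ix)}$ are locally bounded in $L^N$, and $\Psi(y_i,r_i)$ is bounded. By Lemma \ref{comp}, $u_n(y_i+r_ix)+N\log r_i$ converges to a finite mass solution in a limit domain $\Omega_i$. The masses of these solutions add up to at most $\Lambda$.

\emph{Step 2: identification of the limits.} Consider first the setting of Theorem \ref{T1}. Suppose $\operatorname{dist}(y_i,L(\C))/r_i\to\infty$. After translating along $L(\C)$, we have $y_i/|y_i|\to\xi\in\overline\C\setminus L(\C)$, and $\overline{\Omega_i}$ contains $\R\xi$. Hence $\Omega_i+T_\xi\C\subset\Omega_i$, and Lemma \ref{mass} gives $\Lambda\ge m_*$, which is false. So each $y_i$ lies within $O(r_i)$ of $L(\C)$, and each $\Omega_i$ is a translate of $\C$. If $L(\C)=\{0\}$, the separation of the points gives $J=1$. Otherwise $J=1$ because $\Lambda<2m(\C)$.

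In the polyhedral case, let $I_i$ be the set of $l$ with $\ell_l(y_i)=O(r_i)$. For the other $l$ we may assume $\ell_l(y_i)/r_i\to\infty$. The projection of $y_i$ on $\{\ell_l=0,\ l\in I_i\}$ is within $O(r_i)$ of $y_i$ and lies in $\overline\C$. So $\Omega_i$ is a translate of $\C_{I_i}$.

In both cases Theorem A shows that the limits are bubbles. Adjusting the centers by $O(r_i)$ and taking $\lambda_i\asymp1/r_i$, we obtain (i). Note that $\C-z_i\subset\K_i$, with equality inside $B_{d_i}$, and that $m(\K_i)\ge m(\C)$.

\emph{Step 3: decay.} Fix $i$ and $\eta>0$, and set
\[
M(r)=\int_{D_r(z_i)}e^{u_n},\qquad\kappa(r)=Nr^{-N}|\C\cap\{\rho(\cdot-z_i)<r\}|,\qquad b(r)=\Big(\frac{M(r)}{\kappa(r)}\Big)^{\frac1{N-1}}.
\]
The function $M$ is nondecreasing. By convexity $\kappa$ is nonincreasing, and $\kappa(\C)\le\kappa(r)\le\kappa(\K_i)$. Call $r=2^j/\lambda_i$, $j\ge0$, \emph{bad} if
\[
\big|\Psi(z_i,2r)-\Psi(z_i,r)-(N-b(r))\log2\big|>\eta .
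\]

We claim that the number of bad radii is bounded in $n$. If not, monotonicity gives bad radii $r_n$ and numbers $L_n\to\infty$ such that the oscillations of $M$ and $\kappa$ on $[r_n/L_n,L_nr_n]$ tend to $0$. Apply Lemma \ref{comp} to $u_n(z_i+r_nx)$ minus its mean on $D_1$. The limit domain has constant volume ratio at $0$, so it is a cone. The limit measure is a point mass at $0$. By Lemma \ref{liou} the limit function is $c-b\log\rho$ with $b=\lim b(r_n)$. This contradicts the badness of $r_n$.

If $\lambda_ir$ is large, (i) gives $b(r)\ge\beta-\eta$. At the bad radii the increments of $\Psi$ are bounded by \eqref{basic}. Since $\beta-N=N'$, summation yields the upper bound in (ii). Then (iii) follows from \eqref{hlow}, Lemma \ref{BMlem} and a covering argument.

By (i) and (iii), $M(d_i/2)\to m(\K_i)$. Also $\kappa(r)=\kappa(\K_i)$ for $r\le cd_i$. So $b(r)\le\beta+\eta$ in this range, and the lower bound in (ii) follows in the same way.
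\end{proof}

\section{Non-degeneracy by the quantitative isoperimetric inequality}
Let $\K$ be an open convex cone and $\Sigma=\K\cap\{\rho=1\}$. In polar coordinates, $dx=\rho^{N-1}d\rho\,dS$, where $dS=d\mathcal H^{N-1}/|\nabla\rho|$ has total mass $\kappa=\kappa(\K)$. Extend functions on $\Sigma$ by homogeneity of degree $0$, and put
\[
Q(Y)=\int_\Sigma D^2H(-\nabla\rho)\nabla Y\cdot\nabla Y\,dS .
\]
This is a uniformly elliptic form on $H^1(\Sigma)$. Let $0=\mu_0<\mu_1\le\cdots\to\infty$ be its eigenvalues in $L^2(dS)$. The eigenfunctions $Y_j$ are bounded, by Moser's iteration.

\begin{lem}\label{gap}
We have $\mu_1\ge N-1$. Every eigenfunction with eigenvalue $N-1$ is of the form $\partial_e\rho$ with $e\in L(\K)$.
\end{lem}
\begin{proof}
Let $Y$ be Lipschitz with $\int Y\,dS=0$. Put $E_t=\K\cap\{\rho<1+tY\}$ and $K=E_0$. By \eqref{polar}, $\nabla H(-\nabla\rho)\cdot\nabla Y=0$. Hence
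\begin{align*}
\int_{\K\cap\partial E_t}H(-\nu)&=\int_\Sigma(1+tY)^{N-1}H\Big(-\nabla\rho+\frac{t\nabla Y}{1+tY}\Big)dS\\
&=\kappa+\frac{t^2}2\Big(Q(Y)+(N-1)(N-2)\int Y^2\Big)+o(t^2),\\
N|K|^{\frac1N}|E_t|^{\frac1{N'}}&=\kappa+\frac{t^2}2(N-1)^2\int Y^2+o(t^2).
\end{align*}
Let $\delta(Y)=Q(Y)-(N-1)\int Y^2$. By \eqref{per} and Theorem \ref{FMPthm}, $\delta(Y)\ge0$, and there are $x_t$ and $r_t=1+O(t^2)$ with
\[
|E_t\triangle(x_t+r_tK)|\le Ct\,\delta(Y)^{1/2}+o(t).
\]
Since $|E_t\triangle K|=O(t)$, we have $x_t=O(t)$, and we may assume $x_t/t\to e$ as $t\downarrow0$. For $\zeta\in C_c^\infty(\R^N)$,
\[
\frac1t\int(1_{E_t}-1_{x_t+r_tK})\zeta\longrightarrow\int_\Sigma(Y-\partial_e\rho)\zeta\,dS-\int_{\partial\K\cap\{\rho<1\}}\zeta\,e\cdot\nu .
\]
Taking the supremum over $|\zeta|\le1$ gives
\[
\|Y-\partial_e\rho\|_{L^1(dS)}+\int_{\partial\K\cap\{\rho<1\}}|e\cdot\nu|\le C\delta(Y)^{1/2}.
\]
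This bounds $|e|$ by $C\|Y\|_{H^1}$, so the statement extends by density to all $Y\in H^1(\Sigma)$ of mean zero. If $\delta(Y)=0$, then $Y=\partial_e\rho$ and $e\cdot\nu=0$ a.e. on $\partial\K$. The latter means that $e\in L(\K)$.
\end{proof}

Let $\gamma_j=\sqrt{\mu_j/(N-1)}$, and let $s_0(\K)>1$ be the smaller of $N'$ and the least $\gamma_j$ exceeding $1$. Put
\[
\Gamma=-\beta\log\rho,\qquad\mathcal Z=\operatorname{span}\{N+x\cdot\nabla U,\ \partial_eU:\ e\in L(\K)\}.
\]

\begin{lem}\label{nondeg}
Let $1<s<s_0(\K)$.

{\rm(i)} Let $\A=Da(\nabla U)$. Suppose that $\psi^2+\A\nabla\psi\cdot\nabla\psi\in L^1_{loc}(\overline\K)$, that $-\operatorname{div}(\A\nabla\psi)=e^U\psi$ in $\K$, and that $\int_{D_r}|\A\nabla\psi|\le r^{1+s}$ for $r\ge1$. Then $\psi\in\mathcal Z$.

{\rm(ii)} Let $\A=Da(\nabla\Gamma)$. Suppose that $\psi\in W^{1,2}_{loc}(\overline\K\setminus\{0\})$ solves $\operatorname{div}(\A\nabla\psi)=0$ away from $0$, and that $\int_{D_r}|\A\nabla\psi|\le r^{1+s}$ for all $r>0$. Then $\psi$ is constant.
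\end{lem}
\begin{proof}
Put $t=\log\rho$ and $\psi_j(t)=\int_\Sigma\psi Y_j\,dS$. The growth assumption gives $\int_t^{t+1}|\psi_j'|\le C_je^{st}$, for $t\ge0$ in (i) and for all $t$ in (ii). By \eqref{polar},
\[
Da(-\nabla\rho)=(N-1)\frac{x\otimes x}{\rho^2}+D^2H(-\nabla\rho),
\]
so the variables separate.

In (ii) we obtain $\psi_j''=\gamma_j^2\psi_j$. As $s\ne\pm\gamma_j$ and $s\neq0$, the bound forces $\psi_j'=0$. Hence $\psi_j=0$ for $j\ge1$.

In (i), write $U_\rho=dU/d\rho$ and $p=(\rho|U_\rho|)^{N-2}$. Then
\begin{equation}\label{ode}
-(N-1)(p\psi_j')'+\mu_jp\psi_j=\rho^Ne^U\psi_j .
\end{equation}
Up to exponentially small errors in the coefficients, this equation is $\psi''+N'(N-2)\psi'=\gamma_j^2\psi$ at $-\infty$, and $\psi''=\gamma_j^2\psi$ at $+\infty$. So the solutions with $\int_{-\infty}^0p(\psi')^2<\infty$ form a space of dimension one. It is spanned by $N+\rho U_\rho$ if $\mu_j=0$, and by $y=-U_\rho>0$ if $\mu_j=N-1$.

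Let $\mu_j>N-1$ and suppose $\psi_j\not\equiv0$, say $\psi_j>0$ near $-\infty$. The function $\mathcal W=py^2(\psi_j/y)'$ vanishes at $-\infty$, and
\[
(N-1)\mathcal W'=(\mu_j-N+1)\,p\,y\,\psi_j .
\]
So $\psi_j$ stays positive and $\mathcal W$ is positive and increasing. Since $y\asymp e^{-t}$ and $p\asymp1$ at $+\infty$, we get $\psi_j\to\infty$. Therefore $\psi_j\sim ce^{\gamma_jt}$ with $c>0$, which contradicts $\gamma_j>s$. Lemma \ref{gap} now gives $\psi\in\mathcal Z$.
\end{proof}

\section{The linear estimate near one bubble}
Fix $i$ in Proposition \ref{dec}. Write $\K=\K_i$, $v_n=v_n^i$ and $R=R_i/2\in(0,\infty]$. In this section $D_r$ and $A_r$ refer to $\K$.

We first normalize the parameters. The space $\mathcal Z$ is the tangent space at $U$ of the family $\{U_{\lambda,z}:z\in L(\K)\}$, and has dimension $1+\dim L(\K)$. Choose that many functions $\zeta_j\in C_c^\infty(\K)$ such that no nonzero element of $\mathcal Z$ is orthogonal to all of them. By the inverse function theorem, there are $(\lambda_n,x_n)\to(1,0)$ with $x_n\in L(\K)$ and $\int(v_n-U_{\lambda_n,x_n})\zeta_j=0$. We absorb these parameters into $\lambda_i$ and $z_i$, which does not affect Proposition \ref{dec}. Then $\phi_n=v_n-U$ satisfies
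\begin{equation}\label{orth}
\int\phi_n\zeta_j^n=0,
\end{equation}
where $\zeta_j^n\to\zeta_j$ uniformly, with supports in a fixed compact set.

Let $1<s<s_0(\K)$, and define
\[
\omega_n(r)=\frac1r\int_{D_r}|a(\nabla v_n)-a(\nabla U)|,\qquad\Theta_n=\|\phi_n\|_{W^{1,1}(D_1)}+\sup_{1\le r<R}\frac{\omega_n(r)}{r^s}.
\]

\begin{prop}\label{local}
We have $\Theta_n+\|e^{v_n}-e^U\|_{L^1(D_R)}\le C(\e_n+R^{-s})$.
\end{prop}
\begin{proof}
\emph{Step 1: first bounds.} By \eqref{basic}, $\omega_n\le C$. With Proposition \ref{dec}(i), this gives $\Theta_n\to0$. On $A_r$, $r\ge1$, we have $|\nabla U|\asymp1/r$, so \eqref{mon} gives $\int_{A_r}|\nabla\phi_n|\le Cr^{N-1+s}\Theta_n$ for $r<R/2$. Chaining the means of $\phi_n$ over dyadic annuli and using the Sobolev inequality, we get
\[
\|\phi_n\|_{L^{N'}(A_r)}\le Cr^{N-1+s}\Theta_n .
\]
Take $\sigma\in(s,N')$ in Proposition \ref{dec}(iii). Then
\[
\int_{A_r}|e^{v_n}-e^U|\le\|e^{v_n}+e^U\|_{L^N(A_r)}\|\phi_n\|_{L^{N'}(A_r)}\le Cr^{s-\sigma}\Theta_n .
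\]
The same argument applies on $D_1$, and both densities have mass $O(R^{-\sigma})$ on $D_R\setminus D_{R/4}$. Summing,
\begin{equation}\label{L1}
\|e^{v_n}-e^U\|_{L^1(D_R)}\le C(\Theta_n+R^{-s}).
\end{equation}

It remains to bound $\Theta_n$. Suppose, for a contradiction, that $\Theta_n>0$ and $\e_n+R^{-s}=o(\Theta_n)$. We treat two choices of radii $r_n$ together:
\begin{itemize}
\item[(a)] $r_n=1$;
\item[(b)] $r_n\to\infty$, $r_n<R$ and $\omega_n(r_n)\ge\frac12\Theta_nr_n^s$.
\end{itemize}
Put $\delta_n=\Theta_nr_n^s$. We claim that $\delta_n\to0$; this is clear in case (a). In case (b), $\omega_n\le C$ gives $r_n/R\to0$. By Proposition \ref{dec}, the density $e^{v_n}$, rescaled by $r_n$, converges to a point mass $m(\K)$ at the origin. Lemmas \ref{comp} and \ref{liou} then show that the gradient of $v_n(r_n\cdot)$ converges to $\nabla\Gamma$ in $L^{N-1}_{loc}(\overline\K)$. So does the gradient of $U_n:=U(r_n\cdot)$. Hence $\omega_n(r_n)\to0$, which proves the claim.

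\emph{Step 2: linearization.} Let $\psi_n=(\phi_n(r_n\cdot)-c_n)/\delta_n$. Here $c_n=0$ in case (a), and $c_n$ is the mean of $\phi_n(r_n\cdot)$ on $A_1$ in case (b). Put
\[
F_n=\frac{a(\nabla U_n+\delta_n\nabla\psi_n)-a(\nabla U_n)}{\delta_n}=\A_n\nabla\psi_n,\qquad\A_n=\int_0^1Da(\nabla U_n+t\delta_n\nabla\psi_n)\,dt .
\]
By the definition of $\Theta_n$,
\begin{equation}\label{Fgrowth}
\int_{D_r}|F_n|\le r^{1+s}\qquad\text{for }1/r_n\le r<R/r_n .
\end{equation}
By \eqref{L1}, $g_n=-\operatorname{div}F_n$ satisfies $\|g_n\|\le Cr_n^{-s}$ in $B_{R/r_n}$. In case (a), more precisely, $\|g_n-(e^{v_n}-e^U)/\Theta_n\|\to0$.

Let $D$ be any ball $D_r$ in case (a), and any annulus $D_r\setminus\overline{D_{1/r}}$ in case (b), with $r>2$. Testing with a cutoff times $\min\{(\psi_n-c)_+,k\}$ and using \eqref{mon}, we find
\begin{equation}\label{layer}
\int_{D\cap\{c<\psi_n<c+k\}}\big(|\nabla U_n|^{N-2}+|\delta_n\nabla\psi_n|^{N-2}\big)|\nabla\psi_n|^2\le Ck .
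\end{equation}
On $D$ we have $|\nabla U_n|^{N-2}\asymp w:=|x|^{\frac{N-2}{N-1}}$, and $w^{-1}\in L^t(D)$ for some $t>N$. By Lemma \ref{trunc}(ii), $\psi_n$ is bounded in $W^{1,q}(D)$ for some $q>1$. So $\psi_n\to\psi$ weakly in $W^{1,q}(D)$, strongly in $L^{N'}(D)$, and a.e.

The second term in \eqref{layer} says that $\delta_n\psi_n$ satisfies $(T_{C\delta_n})$ in $D$. Let $S_n=D\cap\{|\delta_n\nabla\psi_n|>1\}$ and fix $q_1\in(N-1,N)$. By Lemma \ref{trunc}(i), $|S_n|\to0$ and
\[
\int_{S_n}|F_n|\le\frac C{\delta_n}\int_D|\delta_n\nabla\psi_n|^{q_1}\le C\delta_n^{\frac{q_1}{N-1}-1}\to0 .
\]
On $D\setminus S_n$ the matrices $\A_n$ are bounded. They converge in measure to $\A$, where $\A=Da(\nabla U)$ in case (a) and $\A=Da(\nabla\Gamma)$ in case (b). Therefore
\begin{equation}\label{lin}
F_n-\A\nabla\psi_n\to0\qquad\text{in }L^1(D).
\end{equation}
In case (a), $(e^{v_n}-e^U)/\Theta_n=\psi_n\int_0^1e^{U+t\phi_n}dt$. The last factor is bounded in $L^N(D)$ and tends to $e^U$ in measure, so the product tends to $e^U\psi$ in $L^1(D)$. We conclude that
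\[
-\operatorname{div}(\A\nabla\psi)=P\psi,\qquad P=e^U\ \text{in case (a)},\quad P=0\ \text{in case (b)}.
\]

\emph{Step 3: the limit has finite energy.} Let $\Phi\in C^1(\R)$ be bounded, increasing and Lipschitz, and let $\eta$ be a cutoff, vanishing near $0$ in case (b). Test the equation of $\psi_n$ with $\eta^2\Phi(\psi_n)$. By \eqref{lin}, Egorov's theorem and weak lower semicontinuity,
\[
\int\eta^2\Phi'(\psi)\,\A\nabla\psi\cdot\nabla\psi\le\int\eta^2P\psi\,\Phi(\psi)-2\int\eta\,\Phi(\psi)\,\A\nabla\psi\cdot\nabla\eta .
\]
For $1<p\le2$ and $k\ge1$, choose $\Phi(0)=0$ and
\[
\Phi'(t)=\min\{(1+|t|)^{p-2},\,k(1+|t|)^{-p}\}.
\]
Then $\Phi$ is bounded, and $|t\Phi|+\Phi^2/\Phi'\le C_p(1+|t|)^p$ independently of $k$. Apply Young's inequality and let $k\to\infty$. We see that $\psi\in L^p_{loc}$ implies
\[
w\,\big|\nabla(1+|\psi|)^{p/2}\big|^2\in L^1_{loc}.
\]
Since $w^{-1}\in L^t_{loc}$ with $t>N$, the H\"older and Sobolev inequalities then give $\psi\in L^{\theta p}_{loc}$ for a fixed $\theta>1$. Starting from $p=N'$, we reach $p=2$ in finitely many steps.

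Thus Lemma \ref{nondeg} applies, the growth bound coming from \eqref{Fgrowth} and \eqref{lin}. It gives $\psi=0$, by \eqref{orth} in case (a) and by the choice of $c_n$ in case (b).

\emph{Step 4: conclusion.} Now $\psi_n\to0$ in measure. Using \eqref{layer} with $c=-k/2$ and $k$ small, we see that $\nabla\psi_n\to0$ in measure. Hence $\psi_n\to0$ in $W^{1,1}(D)$, and $F_n\to0$ in $L^1(D)$ by \eqref{lin}.

In case (a), this says that $\|\phi_n\|_{W^{1,1}(D_1)}=o(\Theta_n)$ and that $\omega_n=o(\Theta_n)$ on bounded intervals. So radii as in (b) exist. For these radii and any fixed $0<r<1$, \eqref{Fgrowth} gives
\[
\frac12\le\int_{D_1}|F_n|\le r^{1+s}+o(1).
\]
This is false for small $r$.
\end{proof}

\section{The Pohozaev identity and the proofs of Theorems \ref{T1} and \ref{T2}}
For a polyhedral cone, let $s_0>1$ be the least of the finitely many numbers $s_0(\C_I)$. The next result bounds the interaction by the residual.

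\begin{prop}\label{inter}
Let $\C$ be polyhedral, $1<s<s_0$ and $R_*=\min_iR_i$. Then $R_*^{-s}\le\e_n$ for all large $n$.
\end{prop}
\begin{proof}
Suppose that $\e_n<R_*^{-s}$ along a subsequence. In particular $R_*<\infty$, and we may assume $R_*=R_1$. We may also assume that all ratios of the lengths below converge in $[0,\infty]$.

\emph{Step 1: choice of a cluster.} Let $S=\{i:|z_i-z_1|=O(d_1)\}$. For $i\in S$ we have $d_i\le Cd_1$. By Proposition \ref{dec}(ii) and \eqref{basic},
\[
\sigma\log(\lambda_id_1)\le C-\Psi(z_i,d_1)\le C-\Psi(z_1,d_1)\le C+\sigma'\log R_* .
\]
So $R_i\le CR_*^{\sigma'/\sigma}$. Choose $\sigma,\sigma'$ so close to $N'$ that $s_1=s\sigma/\sigma'>1$. Then $\e_n\le CR_i^{-s_1}$, and Proposition \ref{local} with exponent $s_1$ gives, for the $i$-th bubble,
\begin{equation}\label{om}
\omega_n(r)\le C(r/R_i)^{s_1}\qquad\text{for }1\le r<R_i/2,\ i\in S .
\end{equation}
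Choose $j\in S$ with the smallest $d_j$, and write $d=d_j$. Let
\[
S'=\{i:|z_i-z_j|=O(d)\}\subset S,\qquad I=\{l:\ell_l(z_j)=O(d)\}.
\]
For $i\in S'$ we have $d\le d_i\le Cd$ and $I_i\subset I$.

\emph{Step 2: the Green function.} Apply Lemma \ref{comp} to $u_n(z_j+d\,x)$ minus its mean on $D_1$. The limit domain is a translated cone $z+\C_I$. By Proposition \ref{dec}, the limit $G$ solves
\[
-\DH G=\beta^{N-1}\sum_{i\in S'}\kappa_i\,\delta_{p_i},\qquad\kappa_i=\kappa(\K_i),\quad p_i=\lim\frac{z_i-z_j}d,
\]
and is of class $W^{1,N}_{loc}$ away from the distinct poles $p_i$. Near $p_i$ the domain coincides with $p_i+\K_i$, and $p_i-z\in L(\K_i)$.

Put $\Gamma_i=\Gamma(\cdot-p_i)$ and $F^i=a(\nabla G)-a(\nabla\Gamma_i)$. Passing to the limit in \eqref{om} gives $\int_{D_t(p_i)}|F^i|\le Ct^{1+s_1}$ for small $t$. Test the difference of the equations of $G$ and $\Gamma_i$ with a cutoff of $A_t(p_i)$ times $G-\Gamma_i-c$, and use \eqref{osc}. This gives $\int_{A_t(p_i)}F^i\cdot\nabla(G-\Gamma_i)\le Ct^{s_1}$. By \eqref{mon} and $|\nabla\Gamma_i|\le C/t$, these two bounds imply
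\begin{equation}\label{err}
\int_{A_t(p_i)}(|\nabla G|+|\nabla\Gamma_i|)^{N-1}|\nabla(G-\Gamma_i)|\le Ct^{s_1}.
\end{equation}

\emph{Step 3: the Pohozaev identity.} For a function $v$, a vector field $X$ and a cutoff $\chi$, set
\[
\mathcal P(v,X,\chi)=\int\Big[(a(\nabla v)\cdot\nabla\chi)(X\cdot\nabla v)-\frac{H^N(\nabla v)}N\,X\cdot\nabla\chi\Big].
\]
Away from its poles, $G$ is a local minimizer of $\int H^N(\nabla v)$. The flow of $\chi(x)(x-z)$ preserves the domain. The corresponding inner variation shows that $\mathcal P(G,x-z,\chi)=0$ for every $\chi\in C_c^\infty(\R^N)$ that vanishes near the poles. With $\chi_r$ as in Lemma \ref{liou}, we deduce, for large $r$ and small $t$,
\begin{equation}\label{poh}
\mathcal P\big(G,x-z,\chi_r(\cdot-z)\big)=\sum_{i\in S'}\mathcal P\big(G,x-z,\chi_t(\cdot-p_i)\big).
\end{equation}

In any cone $\K$, \eqref{polar} gives $\mathcal P(-b\log\rho,x,\chi_t)=-\kappa(\K)b^N/N'$. For $e\in L(\K)$ we have $\mathcal P(-b\log\rho,e,\chi_t)=0$. Indeed, this quantity is independent of $t$ by inner variation, and proportional to $1/t$ by scaling.

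On the right of \eqref{poh}, write $x-z=(x-p_i)+(p_i-z)$ and replace $G$ by $\Gamma_i$. By \eqref{err}, the error is $O(t^{s_1-1})$. So the right side tends to $-\beta^N\sum\kappa_i/N'$ as $t\to0$. By Lemma \ref{liou}, the left side tends to $-\kappa(\C_I)b^N/N'$ as $r\to\infty$, where $b$ is determined by the total mass. Thus
\[
\kappa(\C_I)\,b^N=\beta^N\sum_{i\in S'}\kappa_i,\qquad\kappa(\C_I)\,b^{N-1}=\beta^{N-1}\sum_{i\in S'}\kappa_i .
\]
Hence $b=\beta$ and $\kappa(\C_I)=\sum_{i\in S'}\kappa_i$. As $\C_I\subset\K_i$ for each $i\in S'$, we must have $S'=\{j\}$ and $\C_I=\C_{I_j}$. Irredundancy then gives $I=I_j$. But by \eqref{di}, the finite number $d$ equals either $|z_i-z_j|$ with $i\ne j$, or $\ell_l(z_j)$ with $l\notin I_j$. In the first case $i\in S'$, and in the second $l\in I$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Suppose that one of the theorems fails. Then there are $u_n$ of mass at most $\Lambda$ for which the left side of the estimate exceeds $n\,\e(u_n)$, for every admissible choice of bubbles. The choice of the single bubble $U$ makes the left side at most $\Lambda+m(\C)$. So $\e_n\to0$, and Proposition \ref{dec} applies.

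In the setting of Theorem \ref{T1} we have $R_1=\infty$. Proposition \ref{local} gives $\|e^{u_n}-e^{U_{\lambda_1,z_1}}\|_{L^1(\C)}\le C\e_n$, a contradiction.

In the setting of Theorem \ref{T2}, we may decrease $s$ so that $s<s_0$, because $R_i\to\infty$. Let $B^i=B_{d_i/2}(z_i)$, so that $\C\cap B^i\subset V_i$. Proposition \ref{local} and Proposition \ref{dec}(iii), with $\sigma>s$, give
\begin{align*}
\Big\|e^{u_n}-\sum_ie^{U_{\lambda_i,z_i}}\Big\|_{L^1(\C)}
&\le\sum_i\Big(\int_{\C\cap B^i}|e^{u_n}-e^{U_{\lambda_i,z_i}}|+\int_{V_i\setminus B^i}e^{u_n}+\int_{\C\setminus B^i}e^{U_{\lambda_i,z_i}}\Big)\\
&\le C(\e_n+R_*^{-s}).
\end{align*}
By Proposition \ref{inter}, both this quantity and $\sum_iR_i^{-s}$ are at most $C\e_n$. This is again a contradiction.
\end{proof}

\appendix
\section{Optimality of the rate and of the threshold}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) For $t>0$, the function $u=U-t$ has mass $e^{-t}m(\C)$ and residual $(1-e^{-t})m(\C)$. Every bubble centered at a point $z\in\overline\C$ has mass at least $m(\C)$ in $\C$, because $z+\C\subset\C$. So the $L^1$ distance from $e^u$ to any nonempty sum of bubble densities is at least $\e(u)$.

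(ii) Fix $b>\beta$ and put $\kappa_i=\kappa(T_{p_i}\C)$. Let $\mu_n$ spread the mass $\kappa_ib^{N-1}$ uniformly over $D_{1/n}(p_i)$ for each $i$. By minimization, solve $-\DH G_n=\mu_n$ in $D_n$ with $G_n=0$ on $\C\cap\partial B_n$, and extend $G_n$ by zero. Testing with truncations shows that $G_n$ satisfies $(T_M)$ uniformly. After subtracting constants, Lemma \ref{comp} gives a limit $G$ with
\[
-\DH G=\sum_i\kappa_ib^{N-1}\delta_{p_i}\qquad\text{in }\C .
\]
By a diagonal argument, Lemmas \ref{comp} and \ref{liou} apply to the blow-ups of $G$ at $p_i$ and at infinity. Summing the increments of the dyadic means and using \eqref{osc}, we get
\[
G=-(b+o(1))\log|x-p_i|\ \text{ as }x\to p_i,\qquad G=-(b_\infty+o(1))\log|x|\ \text{ as }|x|\to\infty,
\]
with $b_\infty\ge b>N$. In particular, $e^G$ is integrable away from the poles.

Fix a small $t>0$. Let $\Gamma_i=\log(N\beta^{N-1})-\beta\log\rho(\cdot-p_i)$ and $U_i=U_{\lambda,p_i}$. As $\lambda\to\infty$, the function $U_i+N'\log\lambda$ increases to $\Gamma_i$, locally uniformly away from $p_i$. Subtract a constant from $G$ so that $G<\Gamma_i-1$ on $A_t(p_i)$ for all $i$. Since $b>\beta$, there is $t'<t$ with $G>\Gamma_i$ on $D_{t'}(p_i)$. Put $G_\lambda=G-N'\log\lambda$ and
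\[
u=\min\{U_i,G_\lambda\}\ \text{ in }D_{2t}(p_i),\qquad u=G_\lambda\ \text{ elsewhere.}
\]
For large $\lambda$, we have $u=U_i$ on $D_{t'}(p_i)$ and $u=G_\lambda$ on $A_t(p_i)$. So $u\in W^{1,N}_{loc}(\overline\C)$. As $\lambda\to\infty$, the mass of $u$ in $D_{t'}(p_i)$ tends to $\kappa_i\beta^{N-1}=m(T_{p_i}\C)$, and the remaining mass tends to $0$.

By convexity, $\nu_i=-a(\nabla U_i)\cdot\nu\,\mathcal H^{N-1}$ is a nonnegative measure on $\partial\C$. In the weak sense, $-\DH U_i=e^{U_i}-\nu_i$. Apply the divergence theorem in $\C\cap\{\rho(\cdot-p_i)<Ct\}$. Since $(\C-p_i)/t\to T_{p_i}\C$, it gives
\[
\limsup_{\lambda\to\infty}\nu_i(B_{2t}(p_i))=o_t(1)\qquad\text{as }t\to0 .
\]

Let $\zeta\ge0$ be supported in $B_{2t}(p_i)$, and put $\theta_h=\min\{1,(G_\lambda-U_i)_+/h\}$. Test the equation of $U_i$ with $\zeta\theta_h$ and the equation of $G_\lambda$ with $\zeta(1-\theta_h)$. Add the results, use the monotonicity of $a$, and let $h\to0$. We find that
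\[
\pi_i=-\DH u-e^u1_{D_{t'}(p_i)}+\nu_i
\]
is a nonnegative measure in $B_{2t}(p_i)$. Testing with $\chi_t(\cdot-p_i)$ gives
\[
\pi_i\big(\overline{B_t(p_i)}\big)\le\kappa_ib^{N-1}-\int_{D_{t'}(p_i)}e^u+\nu_i(B_{2t}(p_i)).
\]
Outside the closed balls $\overline{B_t(p_i)}$ we have $\DH u=0$. Hence
\[
\limsup_{\lambda\to\infty}\e(u)\le(b^{N-1}-\beta^{N-1})\sum_i\kappa_i+o_t(1).
\]
Letting $t\to0$ and $b\to\beta$, a diagonal choice gives the required sequence.

Finally, let $\Lambda>m_*$. Take either one point of $\overline\C\setminus L(\C)$ or two points of $L(\C)$, so that the limit mass lies in $(m(\C),\Lambda)$. Every bubble centered in $L(\C)$ has mass $m(\C)$. So the distance in Theorem \ref{T1} stays bounded below, while $\e(u_n)\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACG} C. A. Antonini, G. Ciraolo, M. Gatti, \emph{On the anisotropic critical $p$-Laplace equation: classification, decomposition, and stability results}, arXiv:2604.13758.
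\bibitem{BG} L. Boccardo, T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.
\bibitem{BMu} L. Boccardo, F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.
\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.
\bibitem{CL} W. Chen, C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. 63 (1991), 615--622.
\bibitem{CFM} G. Ciraolo, A. Figalli, F. Maggi, \emph{A quantitative analysis of metrics on $\R^n$ with almost constant positive scalar curvature, with applications to fast diffusion flows}, Int. Math. Res. Not. (2018), 6780--6797.
\bibitem{CG} G. Ciraolo, M. Gatti, \emph{On the stability of the critical $p$-Laplace equation}, arXiv:2503.01384.
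\bibitem{CL2} G. Ciraolo, X. Li, \emph{Classification of solutions to the anisotropic $N$-Liouville equation in $\R^N$}, arXiv:2306.12039.
\bibitem{DGL} W. Dai, C. Gui, Y. Luo, \emph{Anisotropic Finsler $N$-Laplacian Liouville equation in convex cones}, arXiv:2407.04987.
\bibitem{DSW} B. Deng, L. Sun, J. Wei, \emph{Sharp quantitative estimates of Struwe's decomposition}, arXiv:2103.15360.
\bibitem{E} P. Esposito, \emph{A classification result for the quasi-linear Liouville equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 781--801.
\bibitem{EL1} P. Esposito, M. Lucia, \emph{Harnack inequalities and quantization properties for the $n$-Liouville equation}, arXiv:2111.11781.
\bibitem{EL2} P. Esposito, M. Lucia, \emph{Blow-up profile decomposition and optimal Harnack inequalities for the $n$-Liouville equation}, arXiv:2611.18941.
\bibitem{FG} A. Figalli, F. Glaudo, \emph{On the sharp stability of critical points of the Sobolev inequality}, Arch. Ration. Mech. Anal. 237 (2020), 201--258.
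\bibitem{FI} A. Figalli, E. Indrei, \emph{A sharp stability result for the relative isoperimetric inequality inside convex cones}, J. Geom. Anal. 23 (2013), 938--969.
\bibitem{FMP} A. Figalli, F. Maggi, A. Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. 182 (2010), 167--211.
\bibitem{On} \emph{Global stability, sharp local asymptotics and two-point concentration for the Euclidean Onofri inequality}, arXiv:2612.46811.
\bibitem{HLYZ} X. Huang, Y. Li, D. Ye, F. Zhou, \emph{Quantization of blow-up masses for the Finsler $N$-Liouville equation}, arXiv:2508.16080.
\bibitem{LT} Y. Li, H. Tang, \emph{Metrics on $S^2$ with bounded $\|K_g\|_{L^1\log L^1}$ and small $\|K_g-1\|_{L^1}$}, arXiv:1712.08943.
\bibitem{LS} Y. Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.
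\bibitem{LZ} G. Liu, Y. R.-Y. Zhang, \emph{Sharp stability for critical points of the Sobolev inequality in the absence of bubbling}, arXiv:2503.02340.
\bibitem{MMM} A. Malchiodi, F. Malizia, L. Martinazzi, \emph{Quantization for Palais--Smale sequences of the Liouville functional on closed surfaces}, arXiv:2609.21851.
\bibitem{MP} R. Mazzeo, F. Pacard, \emph{A construction of singular solutions for a semilinear elliptic equation using asymptotic analysis}, J. Differential Geom. 44 (1996), 331--370.
\bibitem{S} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.
\bibitem{T} F. Takahashi, \emph{Nondegeneracy of the entire solution for the $N$-Laplace Liouville equation}, arXiv:2210.16757.
\end{thebibliography}
\end{document}
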